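\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cf}{\mathrm{C}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\trn}[1]{|\!|\!|#1|\!|\!|}

\title[Conservative SPDEs by optimal matching]{Well-posedness and mean-field limits for conservative SPDEs by optimal matching}
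\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the well-posedness, the superposition principle and the quantitative mean-field limit for the conservative SPDE that Gess, Gvalani and Konarovskyi associated with stochastic gradient descent. Uniqueness follows from one Gronwall estimate, in which tensor powers of two solutions are tested against a soft minimum of matching costs. The argument needs only Lipschitz coefficients and covers all initial data with finite second moment at once.

The quantitative central limit theorem for this equation is also reproved, under weaker assumptions, by a pathwise estimate along deterministic characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a shallow neural network is trained by stochastic gradient descent, all of its $M$ neurons are updated with the same randomly drawn data. In the diffusion approximation the neurons therefore form a particle system with a common noise,
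\begin{equation}\label{eq:particles}
 dX^i_t=V(t,X^i_t,\mu^M_t)\,dt+\sqrt\eps\int_\Theta G(t,X^i_t,\mu^M_t,\theta)\,W(d\theta,dt),
 \qquad \mu^M_t=\frac1M\sum_{i=1}^M\delta_{X^i_t}.
\end{equation}
Here $(\Theta,\vartheta)$ is the space of data, $W$ is a cylindrical Wiener process on $L_2(\Theta,\vartheta)$, and $\eps\in[0,1]$ is the learning rate divided by the batch size. This noise does not average out as $M\to\infty$. Gess, Gvalani and Konarovskyi \cite{GGK} showed that the limit is the \emph{stochastic mean-field equation}
\begin{equation}\label{eq:smfe}
\begin{split}
 d\mu_t={}&\frac\eps2D^2:\big(A(t,\cdot,\mu_t)\mu_t\big)dt-\nabla\cdot\big(V(t,\cdot,\mu_t)\mu_t\big)dt\\
 &-\sqrt\eps\int_\Theta\nabla\cdot\big(G(t,\cdot,\mu_t,\theta)\mu_t\big)W(d\theta,dt),
\end{split}
\end{equation}
where $A=\int_\Theta G\otimes G\,d\vartheta$. Their main result is that this equation is well posed and governs the limit of \eqref{eq:particles}. We give a short proof of it, in the following form.

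\begin{theorem}[See Theorem \ref{thm:wp} and Corollary \ref{cor:mf}]\label{thm:intro}
Let $V$ and $G$ be Lipschitz continuous in $(x,\mu)$, and let $\mu_0\in\cP_2(\R^d)$. Then \eqref{eq:smfe} has exactly one solution $\mu$ started from $\mu_0$, and it is a superposition solution. If the particles \eqref{eq:particles} start from independent samples of $\mu_0$, then
\[
 \e\sup_{t\le T}\W_2^2(\mu^M_t,\mu_t)\le C\,\e\W_2^2(\mu_0^M,\mu_0),
\]
with $C$ independent of $M$ and $\eps$.
\end{theorem}

The difficult part is uniqueness, because a solution of \eqref{eq:smfe} does not come with trajectories that could be compared. In \cite{GGK} it is proved three times, by different methods. For atomic data, a polynomial functional shows that no new atoms appear. For data with a square-integrable density and bounded coefficients, an $L_2$ estimate is used. For general data and smoother coefficients, the noise is removed by a stochastic flow of diffeomorphisms.

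We replace these three arguments by one observation. If $\mu$ and $\nu$ are solutions, then $\rho_t=\mu_t^{\otimes n}\otimes\nu_t^{\otimes n}$ solves an equation of the same form on $\R^{2nd}$. Its generator $\cL_t$ is that of $2n$ particles driven by the same noise. For every permutation $\pi$, the Lipschitz condition gives
\[
 \cL_tc_\pi\le K\big(c_\pi+\W_2^2(\mu_t,\nu_t)\big),\qquad c_\pi=\frac1n\sum_{i=1}^n|x_i-y_{\pi(i)}|^2,
\]
with $K$ independent of $n$. The minimum is a concave function, so the inequality passes to a smoothed version of $c=\min_\pi c_\pi$. Now $\langle c,\rho_t\rangle$ dominates $\W_2^2(\mu_t,\nu_t)$, and $\langle c,\rho_0\rangle\to0$ as $n\to\infty$ when $\mu_0=\nu_0$. Gronwall's lemma gives $\mu=\nu$. No dual equation, stochastic flow, compactness argument or regularisation of the coefficients enters this proof of uniqueness.

The second main result of \cite{GGK} concerns the fluctuations of a solution $\mu^\eps$ of \eqref{eq:smfe} around the solution $\mu^0$ with $\eps=0$. It also has a short proof.

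\begin{theorem}[See Theorems \ref{thm:lln} and \ref{thm:clt}]
For a common initial datum, $\e\sup_{t\le T}\W_2^2(\mu^\eps_t,\mu^0_t)\le C\eps$. If the coefficients are deterministic and $V$ is smooth and affine in $\mu$, then $\eps^{-1/2}(\mu^\eps-\mu^0)$ converges to a Gaussian process in a negative Sobolev space, with mean square error $O(\eps)$.
\end{theorem}

Theorems 1.1--1.4 of \cite{GGK} are informal summaries. The precise statements behind them are Theorems 2.14, 2.16, 2.23, 2.26, 3.1 and 3.7 there, and all of these are proved below. The summary in \cite[Theorem 1.2]{GGK} also contains the bound $\e\W_2^2(\mu^M_0,\mu_0)\lesssim M^{-1}$ for the initial data. That bound is false in general; see Remark \ref{rem:rate}. We do not revisit the comparison with discrete-time gradient descent in \cite[Section 4]{GGK}.

\subsection{Overview of the literature}
Uniqueness for nonlocal stochastic Fokker--Planck equations was studied by Dawson and Vaillancourt \cite{DV} and, for square-integrable densities, by Kurtz and Xiong \cite{KX}. Coghi and Gess \cite{CG} treated measure-valued solutions by duality with a backward SPDE, which requires a number of derivatives that grows with $d$. Bugini, Friz and Stannat \cite{BFS} obtained dimension-independent assumptions by duality in a rough path framework.

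Apart from \cite{GGK}, the closest result is due to Lacker, Shkolnikov and Zhang \cite{LSZ}. For finite-dimensional noise they prove a superposition principle under an integrability condition alone, and they point out that it implies uniqueness for Lipschitz coefficients. Thus the sufficiency of a Lipschitz condition is known in their setting. Their proof combines the approximation techniques of Figalli and Trevisan with stable convergence, the measurable maximum theorem and a strong existence theorem for SDEs with random coefficients. It also allows an idiosyncratic noise, which our argument does not (Remark \ref{rem:idio}). None of these results is used here.

The ingredients of our uniqueness proof are known separately. The equation for tensor powers is the classical basis of moment duality; see \cite{DV}. The functional $\langle c,\mu^{\otimes n}\otimes\nu^{\otimes n}\rangle$ is the minibatch Wasserstein loss, and the first part of Lemma \ref{lem:match} is a version of \cite[Proposition 1]{FZFGC}. Integration of a symmetric function against $\mu^{\otimes n}$ is used in mean field control \cite{CDJS}, and the soft minimum over permutations appears in Monge--Amp\`ere gravitation \cite{Br}. We have not seen these combined into a Lyapunov function for an SPDE.

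The construction of solutions and their stability follow the usual fixed point and coupling arguments, as in \cite{Do,Sz,GGK}. In the central limit theorem, the method of characteristics and the commutator estimate of Friedrichs \cite{Fr} replace the variational theory and the stopping time argument of \cite{GGK}.

\subsection{Outline of the paper}
Section \ref{sec:sde} constructs a superposition solution. Section \ref{sec:uniq}, which contains the new argument, shows that there is no other solution. The mean-field limit and the law of large numbers are derived in Section \ref{sec:lln}, and this completes the proof of Theorem \ref{thm:intro}. Section \ref{sec:clt} is devoted to the central limit theorem.

\subsection{Basic notation}
We fix $T>0$ and work on $[0,T]$. By uniqueness, solutions for different $T$ are consistent, so the results extend to $[0,\infty)$. Statement numbers in \cite{GGK} refer to its arXiv version.

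We write $\langle f,\mu\rangle=\int f\,d\mu$ and $\mom_p(\mu)=\int|x|^p\mu(dx)$. The space $\cP_2(\R^d)$ of probability measures with $\mom_2<\infty$ is complete for the Wasserstein distance $\W_2$. Convergence in it means weak convergence together with convergence of $\mom_2$ \cite[Chapter 6]{Vi}.

The Hilbert space $H=L_2(\Theta,\vartheta)$ is assumed separable, and $\|\cdot\|$ is the Hilbert norm of $H$ or of $H^q$. For $a\in\R^q$ and $g\in H^q$ we put $a\cdot g=\sum_ka_kg_k\in H$. The process $W$ is a cylindrical Wiener process on $H$ with respect to a filtration $(\F_t)$ satisfying the usual conditions. We abbreviate $\int_\Theta g_t(\theta)W(d\theta,dt)$ to $g_t\,dW_t$. Two such integrals have covariation $\int\langle g_t,g'_t\rangle_H\,dt$.

From stochastic analysis we use It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality, the stochastic Fubini theorem, Kolmogorov's continuity criterion, and the unique solvability of SDEs with progressively measurable Lipschitz coefficients; see \cite{DZ}. For a continuous process $Z$ and an exponent $p\ge2$, which will be clear from the context, we set
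\[
 \trn{Z}_t=\Big(\e\sup_{s\le t}|Z_s|^p\Big)^{1/p}.
\]

\section{Well-posedness and superposition principle}

Throughout the paper the coefficients satisfy the following hypothesis, which combines Assumptions 2.1 and 2.7 of \cite{GGK}.

\begin{assumption}\label{ass:lip}
The maps $V$ and $G$ on $[0,T]\times\R^d\times\cP_2(\R^d)\times\Omega$, with values in $\R^d$ and $H^d$, are progressively measurable, and $A=(\langle G_k,G_l\rangle_H)_{k,l\le d}$. There is a constant $L$ such that a.s., for all $t,x,y,\mu,\nu$,
\begin{gather*}
 |V(t,x,\mu)-V(t,y,\nu)|+\|G(t,x,\mu)-G(t,y,\nu)\|\le L\big(|x-y|+\W_2(\mu,\nu)\big),\\
 |V(t,0,\delta_0)|+\|G(t,0,\delta_0)\|\le L .
\end{gather*}
\end{assumption}

The pair $(V,\sqrt\eps G)$ satisfies this with the same $L$, so in this section we take $\eps=1$. Unless stated otherwise, constants $C$ depend only on $L,T,d$ and $p$. It is convenient to formulate the notion of solution in an arbitrary dimension $q$.

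\begin{definition}
Let $b$ and $\sigma$ be progressively measurable fields on $[0,T]\times\R^q$, with values in $\R^q$ and $H^q$, that are a.s.\ bounded on bounded sets. Their generator is
\[
 \cL_tf=b_t\cdot\nabla f+\frac12\sum_{k,l=1}^q\langle\sigma_{t,k},\sigma_{t,l}\rangle_H\,\partial_k\partial_lf .
\]
A continuous adapted process $\rho$ in $\cP_2(\R^q)$ is \emph{transported by} $(b,\sigma)$ if for every $f\in\Cf^2_c(\R^q)$, a.s.\ for all $t$,
\begin{equation}\label{eq:weak}
 \langle f,\rho_t\rangle=\langle f,\rho_0\rangle+\int_0^t\langle\cL_sf,\rho_s\rangle\,ds+\int_0^t\langle\sigma_s\cdot\nabla f,\rho_s\rangle\,dW_s .
\end{equation}
A \emph{solution} of \eqref{eq:smfe} is a process $\mu$ that is transported by $(V(t,\cdot,\mu_t),G(t,\cdot,\mu_t))$.
\end{definition}

\begin{definition}
A continuous adapted process $\mu$ in $\cP_2(\R^d)$ is a \emph{superposition solution} if $\mu_t=\mu_0\circ X(\cdot,t)^{-1}$ for a progressively measurable field $X$ which, for each $u\in\R^d$, solves the SDE with interaction
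\begin{equation}\label{eq:sde}
 dX(u,t)=V(t,X(u,t),\mu_t)\,dt+G(t,X(u,t),\mu_t)\,dW_t,\qquad X(u,0)=u .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:wp}
Under Assumption \ref{ass:lip}, equation \eqref{eq:smfe} has exactly one solution $\mu$ for every $\mu_0\in\cP_2(\R^d)$. It is also the unique superposition solution. Moreover:
\begin{enumerate}
\item[(i)] $\e\sup_{t\le T}\mom_p(\mu_t)\le C(1+\mom_p(\mu_0))$ for all $p\ge2$;
\item[(ii)] if $\mu_0$ has a density in $L_2(\R^d)$, then so does $\mu_t$ a.s., and $\e\|\frac{d\mu_t}{dx}\|_{L_2}^2\le e^{Ct}\|\frac{d\mu_0}{dx}\|_{L_2}^2$.
\end{enumerate}
\end{theorem}

\subsection{SDE with interaction}\label{sec:sde}

We recall the basic estimate for SDEs. Let $dY=v(t,Y)dt+g(t,Y)dW$ with $v,g$ being $L$-Lipschitz in space, and let $dY'=v'_t\,dt+g'_t\,dW$ be any It\^o process. Assume that $Y_0$ and $Y_0'$ are deterministic, and put $e_t=|v(t,Y_t')-v_t'|+\|g(t,Y_t')-g_t'\|$. Then
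\begin{equation}\label{eq:basic}
 \trn{Y-Y'}_t^2\le C|Y_0-Y_0'|^2+C\int_0^t\|e_s\|_{L_p(\Omega)}^2\,ds .
\end{equation}
Indeed, the coefficients of $Y-Y'$ are bounded by $L|Y-Y'|+e$. The BDG and Minkowski inequalities give \eqref{eq:basic} with the extra term $C\int_0^t\trn{Y-Y'}_s^2ds$. Gronwall's lemma removes this term, once the processes are stopped when $|Y-Y'|$ becomes large.

To pass from trajectories to measures, let $\gamma$ be a coupling of $\mu_0$ and $\mu_0'$, and let $X,X'$ be continuous random fields. The image of $\gamma$ under $(X(\cdot,s),X'(\cdot,s))$ is a coupling of the image measures. Minkowski's inequality in $L_{p/2}(\Omega)$ therefore gives
\begin{equation}\label{eq:push}
 \trn{\W_2(\mu_0\circ X^{-1},\mu_0'\circ X'^{-1})}_t^2\le\int\trn{X(u,\cdot)-X'(u',\cdot)}_t^2\,\gamma(du,du').
\end{equation}

\begin{proposition}\label{pro:exist}
For every $\mu_0\in\cP_2(\R^d)$ there is a superposition solution such that, for all $p\ge2$,
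\begin{equation}\label{eq:moments}
 \trn{\W_2(\mu,\delta_0)}_T^2\le C(1+\mom_2(\mu_0)),\qquad
 \trn{X(u,\cdot)}_T^2\le C(1+|u|^2+\mom_2(\mu_0)).
\end{equation}
Every superposition solution is a solution of \eqref{eq:smfe}.
\end{proposition}

\begin{proof}
Let $\cS_p$ be the space of continuous adapted processes $\nu$ in $\cP_2(\R^d)$ with $\trn{\W_2(\nu,\delta_0)}_T<\infty$. It is complete for the metric $\trn{\W_2(\nu,\nu')}_T$. For $\nu\in\cS_p$, let $X^\nu(u,\cdot)$ solve \eqref{eq:sde} with $\nu_t$ in place of $\mu_t$. Applying \eqref{eq:basic} with $Y'=0$ and with $Y'=X^{\nu'}(u',\cdot)$, we get
\begin{align}
 \trn{X^\nu(u,\cdot)}_t^2&\le C(1+|u|^2)+C\int_0^t\trn{\W_2(\nu,\delta_0)}_s^2\,ds,\label{eq:growth}\\
 \trn{X^\nu(u,\cdot)-X^{\nu'}(u',\cdot)}_t^2&\le C|u-u'|^2+C\int_0^t\trn{\W_2(\nu,\nu')}_s^2\,ds.\label{eq:diff}
\end{align}
For $\nu=\nu'$ the second bound holds with every exponent, so $X^\nu$ has a version that is continuous in $(u,t)$ by Kolmogorov's criterion.

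Set $\Psi(\nu)_t=\mu_0\circ X^\nu(\cdot,t)^{-1}$. By \eqref{eq:growth} and dominated convergence this process is continuous in $\cP_2(\R^d)$, and by \eqref{eq:push} it belongs to $\cS_p$. By \eqref{eq:push} and \eqref{eq:diff},
\[
 \trn{\W_2(\Psi(\nu),\Psi(\nu'))}_t^2\le C\int_0^t\trn{\W_2(\nu,\nu')}_s^2\,ds .
\]
Hence an iterate of $\Psi$ is a contraction, and $\Psi$ has a unique fixed point $\mu\in\cS_p$. It does not depend on $p$, since $\cS_p\subset\cS_2$. The bounds \eqref{eq:moments} follow from \eqref{eq:push}, \eqref{eq:growth} and Gronwall's lemma.

For the last claim, apply It\^o's formula to $f(X(u,t))$ with $f\in\Cf_c^2(\R^d)$, and integrate against $\mu_0(du)$. The integrands are bounded, uniformly in $u$, by a multiple of the continuous process $1+\mom_2(\mu_t)$. So the stochastic Fubini theorem applies after stopping, and it yields \eqref{eq:weak}.
\end{proof}

\subsection{Uniqueness and superposition principle}\label{sec:uniq}

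We need two elementary lemmas. The first says that the class of equations \eqref{eq:weak} is closed under tensor products.

\begin{lemma}\label{lem:prod}
If $\rho$ is transported by $(b,\sigma)$ on $\R^q$ and $\rho'$ by $(b',\sigma')$ on $\R^{q'}$, then $\rho\otimes\rho'$ is transported by the fields $(b(z),b'(z'))$ and $(\sigma(z),\sigma'(z'))$ on $\R^{q+q'}$.
\end{lemma}

\begin{proof}
The generator on $\R^{q+q'}$ maps $f(z,z')=\varphi(z)\psi(z')$ to
\[
 \psi\,\cL_t\varphi+\varphi\,\cL_t'\psi+\langle\sigma_t\cdot\nabla\varphi,\sigma_t'\cdot\nabla\psi\rangle_H .
\]
The integral of the last term against $\rho_t\otimes\rho_t'$ is the rate of covariation of $\langle\varphi,\rho_t\rangle$ and $\langle\psi,\rho_t'\rangle$. For such $f$, equation \eqref{eq:weak} is therefore It\^o's product rule.

Any $f\in\Cf_c^2(\R^{q+q'})$ is a $\Cf^2$-limit of linear combinations of such products with supports in a fixed cube. To see this, approximate $f$ by polynomials and multiply them by a product cut-off equal to $1$ on the support of $f$. The coefficients are a.s.\ bounded on the cube, so every term of \eqref{eq:weak} converges in probability.
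\end{proof}

For $z=(x_1,\dots,x_n,y_1,\dots,y_n)\in\R^{2nd}$ and a permutation $\pi\in S_n$, let
\[
 c_\pi(z)=\frac1n\sum_{i=1}^n|x_i-y_{\pi(i)}|^2,\qquad c(z)=\min_{\pi\in S_n}c_\pi(z).
\]

\begin{lemma}\label{lem:match}
For $\mu,\nu\in\cP_2(\R^d)$ we have
\[
 \W_2^2(\mu,\nu)\le\langle c,\mu^{\otimes n}\otimes\nu^{\otimes n}\rangle
 \qquad\text{and}\qquad
 \lim_{n\to\infty}\langle c,\mu^{\otimes n}\otimes\mu^{\otimes n}\rangle=0 .
\]
\end{lemma}

\begin{proof}
Draw $z$ from $\mu^{\otimes n}\otimes\nu^{\otimes n}$, and let $\pi$ be the first minimiser of $c_\pi(z)$ in some fixed order. The mean of the random measure $\frac1n\sum_i\delta_{(x_i,y_{\pi(i)})}$ is a coupling of $\mu$ and $\nu$ with cost $\e\,c(z)$. This proves the inequality.

Now let $\nu=\mu$, and let $\mu_x,\mu_y$ be the empirical measures of the two samples. Doubly stochastic matrices are convex combinations of permutation matrices (Birkhoff's theorem), so
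\[
 c(z)=\W_2^2(\mu_x,\mu_y)\le2\W_2^2(\mu_x,\mu)+2\W_2^2(\mu_y,\mu).
\]
By the strong law of large numbers, $\W_2^2(\mu_x,\mu)\to0$ a.s. This variable is bounded by the uniformly integrable sequence $2\mom_2(\mu_x)+2\mom_2(\mu)$, so its mean also tends to $0$. The same holds for $\mu_y$.
\end{proof}

\begin{proposition}\label{pro:uniq}
Two solutions $\mu,\nu$ of \eqref{eq:smfe} with $\mu_0=\nu_0$ are indistinguishable.
\end{proposition}

\begin{proof}
Fix $n$, and put $w_t=\W_2(\mu_t,\nu_t)$ and $\rho_t=\mu_t^{\otimes n}\otimes\nu_t^{\otimes n}$. By Lemma \ref{lem:prod}, $\rho$ is transported by
\[
 b_t(z)=\big((V(t,x_i,\mu_t))_{i},(V(t,y_i,\nu_t))_{i}\big),\qquad
 \sigma_t(z)=\big((G(t,x_i,\mu_t))_{i},(G(t,y_i,\nu_t))_{i}\big).
\]
Let $\cL_t$ be the generator of these fields.

\emph{Step 1: a fixed matching.} For all $i,j$,
\begin{align*}
 \cL_t|x_i-y_j|^2&=2(x_i-y_j)\cdot\big(V(t,x_i,\mu_t)-V(t,y_j,\nu_t)\big)+\|G(t,x_i,\mu_t)-G(t,y_j,\nu_t)\|^2\\
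 &\le K\big(|x_i-y_j|^2+w_t^2\big),
\end{align*}
where $K=3L+2L^2$. Averaging over the pairs $(i,\pi(i))$ gives
\begin{equation}\label{eq:fixed}
 \cL_tc_\pi\le K(c_\pi+w_t^2)\qquad\text{for every }\pi\in S_n .
\end{equation}

\emph{Step 2: the best matching.} For $\lambda>0$, define the soft minimum
\[
 \Phi(a)=-\lambda\log\Big(\frac1{n!}\sum_{\pi\in S_n}e^{-a_\pi/\lambda}\Big),\quad a\in\R^{S_n},
 \qquad\text{and}\qquad h=\Phi\big((c_\pi)_{\pi\in S_n}\big).
\]
The function $\Phi$ is smooth and concave, $\Phi(0)=0$, and its partial derivatives $\partial_\pi\Phi$ are positive with sum $1$. Concavity and $\Phi(0)=0$ give $\sum_\pi a_\pi\partial_\pi\Phi(a)\le\Phi(a)$. Directly from the definition,
\begin{equation}\label{eq:sandwich}
 c\le h\le c+\lambda\log n! .
\end{equation}
By the chain rule,
\[
 \cL_th=\sum_\pi\partial_\pi\Phi\;\cL_tc_\pi+\frac12\sum_{\pi,\pi'}\partial_\pi\partial_{\pi'}\Phi\;\langle\sigma_t\cdot\nabla c_\pi,\sigma_t\cdot\nabla c_{\pi'}\rangle_H .
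\]
The second sum pairs a negative semidefinite matrix with a Gram matrix, so it is nonpositive. Together with \eqref{eq:fixed}, this gives
\begin{equation}\label{eq:lyap}
 \cL_th\le K(h+w_t^2).
\end{equation}

\emph{Step 3: Gronwall's lemma.} For $\ell>2\mom_2(\mu_0)$ let
\[
 \tau=T\wedge\inf\{t:\mom_2(\mu_t)+\mom_2(\nu_t)\ge\ell\}.
\]
Take $\chi\in\Cf_c^\infty(\R^{2nd};[0,1])$ equal to $1$ on the unit ball, and put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. In this step $C$ may depend on $n,\lambda,\ell$, but not on $R$. For $t\le\tau$ we have
\[
 |b_t|+\|\sigma_t\|+|\nabla h|\le C(1+|z|),\qquad 0\le h\le C(1+|z|^2).
\]
In particular, $|\cL_t\chi_R|+\|\sigma_t\cdot\nabla\chi_R\|\le C\,1_{\{|z|\ge R\}}$. By \eqref{eq:lyap},
\begin{align*}
 \cL_t(\chi_Rh)&=\chi_R\cL_th+h\cL_t\chi_R+\langle\sigma_t\cdot\nabla\chi_R,\sigma_t\cdot\nabla h\rangle_H\\
 &\le K(h+w_t^2)+C(1+|z|^2)1_{\{|z|\ge R\}} .
\end{align*}
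Use $f=\chi_Rh$ in \eqref{eq:weak}, stop at $\tau$ and take expectations. The stochastic integral has a bounded integrand and drops out. Since $\mom_2(\rho_t)\le n\ell$ for $t\le\tau$, the error term vanishes as $R\to\infty$ by dominated convergence. Moreover, $w_t^2\le\langle h,\rho_t\rangle$ by Lemma \ref{lem:match} and \eqref{eq:sandwich}. We obtain
\[
 \e\langle h,\rho_{t\wedge\tau}\rangle\le\langle h,\rho_0\rangle+2K\int_0^t\e\langle h,\rho_{s\wedge\tau}\rangle\,ds .
\]
The left-hand side is bounded in $t$, so Gronwall's lemma yields
\[
 \e w_{t\wedge\tau}^2\le\e\langle h,\rho_{t\wedge\tau}\rangle\le e^{2KT}\big(\langle c,\mu_0^{\otimes n}\otimes\mu_0^{\otimes n}\rangle+\lambda\log n!\big).
\]
Let $\lambda\to0$ and then $n\to\infty$. By Lemma \ref{lem:match}, $w_{t\wedge\tau}=0$ a.s. The paths are continuous in $\cP_2(\R^d)$, so a.s.\ $\tau=T$ for all large $\ell$. Hence $\mu=\nu$.
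\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Propositions \ref{pro:exist} and \ref{pro:uniq} give existence, uniqueness and the superposition principle. For (i), raise the second bound in \eqref{eq:moments} to the power $p/2$ and integrate against $\mu_0$.

For (ii), let $k(z)=(1+|z|^2)^{-d}$ and $k_\delta=k(\cdot/\delta)$. Then $|z||\nabla k_\delta|+|z|^2|D^2k_\delta|\le Ck_\delta$, uniformly in $\delta>0$. The coefficients of $Z_t=X(u,t)-X(u',t)$ are bounded by $L|Z_t|$, so It\^o's formula gives $\e k_\delta(Z_t)\le e^{Ct}k_\delta(u-u')$. Integrating against $\mu_0\otimes\mu_0$ and passing to Fourier transforms, we get
\[
 \e\int\hat k(\delta\xi)|\hat\mu_t(\xi)|^2d\xi\le e^{Ct}\int\hat k(\delta\xi)|\hat\mu_0(\xi)|^2d\xi .
\]
The function $k$ is an integrable mixture of centred Gaussians, so $\hat k$ is continuous and $0\le\hat k\le\hat k(0)$. Fatou's lemma as $\delta\to0$ and Plancherel's theorem give (ii).
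\end{proof}

\begin{remark}\label{rem:idio}
The identity $A=(\langle G_k,G_l\rangle_H)_{k,l}$ is essential. An additional idiosyncratic noise would contribute to $\cL_t|x_i-y_j|^2$ a term that does not vanish at $x_i=y_j$.
\end{remark}

\section{Limit theorems}

We now restore the parameter $\eps$. By Theorem \ref{thm:wp}, the estimates of this section apply to all solutions of \eqref{eq:smfe}.

\subsection{Mean-field limit and law of large numbers}\label{sec:lln}

Both limits follow from one estimate.

\begin{theorem}\label{thm:lln}
Let $\mu$ and $\mu'$ solve \eqref{eq:smfe} with parameters $\eps,\eps'\in[0,1]$. For every $p\ge2$,
\[
 \trn{\W_2(\mu,\mu')}_T^2\le C\Big(\W_2^2(\mu_0,\mu_0')+\big(\sqrt\eps-\sqrt{\eps'}\big)^2\big(1+\mom_2(\mu_0')\big)\Big).
\]
If $\eps=\eps'$, the corresponding fields satisfy
\[
 \trn{X(u,\cdot)-X'(u',\cdot)}_T^2\le C\big(|u-u'|^2+\W_2^2(\mu_0,\mu_0')\big).
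\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:basic} to $Y=X(u,\cdot)$ and $Y'=X'(u',\cdot)$. Here
\[
 e_t\le L\W_2(\mu_t,\mu_t')+L\big|\sqrt\eps-\sqrt{\eps'}\big|\big(1+|Y_t'|+\W_2(\mu_t',\delta_0)\big).
\]
By \eqref{eq:moments},
\[
 \trn{Y-Y'}_t^2\le C|u-u'|^2+C\big(\sqrt\eps-\sqrt{\eps'}\big)^2\big(1+|u'|^2+\mom_2(\mu_0')\big)+C\int_0^t\trn{\W_2(\mu,\mu')}_s^2\,ds .
\]
Insert this into \eqref{eq:push} with an optimal coupling $\gamma$, and apply Gronwall's lemma. This gives the first claim. The second follows by substituting the first into the last display.
\end{proof}

\begin{corollary}\label{cor:mf}
Let the particles \eqref{eq:particles} start from i.i.d.\ samples of $\mu_0\in\cP_2(\R^d)$ that are independent of the noise and the coefficients. Let $\mu^\eps$ and $\mu^0$ solve \eqref{eq:smfe} with parameters $\eps$ and $0$, both started from $\mu_0$. Then
\[
 \e\sup_{t\le T}\W_2^2(\mu_t^M,\mu^\eps_t)\le C\,\e\W_2^2(\mu_0^M,\mu_0),\qquad
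 \e\sup_{t\le T}\W_2^2(\mu_t^\eps,\mu^0_t)\le C\eps\,(1+\mom_2(\mu_0)).
\]
\end{corollary}

\begin{proof}
Conditionally on the samples, It\^o's formula shows that $\mu^M$ solves \eqref{eq:smfe} with initial datum $\mu^M_0$. Both bounds are then cases of Theorem \ref{thm:lln} with $p=2$.
\end{proof}

\begin{remark}\label{rem:rate}
The first bound is optimal up to the constant, since the supremum includes $t=0$. Its right-hand side tends to $0$, as in Lemma \ref{lem:match}, but it need not be $O(M^{-1})$. For $\mu_0=\frac12(\delta_0+\delta_1)$ on $\R$ we have $\W_2^2(\mu_0^M,\mu_0)=|S/M-\frac12|$, where $S$ is binomial with parameters $M$ and $\frac12$. The mean of this variable is asymptotic to $(2\pi M)^{-1/2}$.
\end{remark}

\subsection{Central limit theorem}\label{sec:clt}

Fix an integer $J>\frac d2+3$. We write $\|\cdot\|_k$ for the norm of the Sobolev space $H^k=H^k(\R^d)$, and $\langle\varphi,f\rangle$ for the duality between $H^k$ and $H^{-k}$. The Sobolev embedding theorem gives $H^{J-1}\subset\Cf_b^2$. In addition to Assumption \ref{ass:lip}, we impose the following condition, which is implied by \cite[Assumption 3.6]{GGK}.

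\begin{assumption}\label{ass:clt}
The coefficients are deterministic, and $V(t,x,\mu)=\bar V(t,x)+\langle\tilde V(t,x,\cdot),\mu\rangle$. The functions $\bar V,\tilde V$ are Borel, are of class $\Cf^J$ in the space variables, and satisfy
\[
 \sup_{t\le T}\|\bar V(t,\cdot)\|_{\Cf_b^J}+\sup_{t\le T,\,x\in\R^d}\ \max_{|\alpha|\le J}\|D_x^\alpha\tilde V(t,x,\cdot)\|_J<\infty .
\]
\end{assumption}

Let $\mu^\eps$ solve \eqref{eq:smfe} with parameter $\eps\in[0,1]$ and initial datum $\mu_0^\eps\in\cP_2(\R^d)$. The curve $\mu^0$ is deterministic. From now on, $C$ may also depend on $J$, on the bound in Assumption \ref{ass:clt} and on $\mom_2(\mu^0_0)$. Put
\[
 v_t=V(t,\cdot,\mu_t^0),\qquad \tilde v_t[f](x)=\langle\tilde V(t,x,\cdot),f\rangle .
\]
Differentiating under the integral for $f\in\Cf_c^\infty$, and using density, we get $\|\tilde v_t[f]\|_{\Cf_b^J}\le C\|f\|_{-J}$. In particular, $\|v_t\|_{\Cf_b^J}\le C$. Define $\cA_tf$, and $B_t(\mu)a$ for $a\in H$, by
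\begin{align*}
 \langle\varphi,\cA_tf\rangle&=\langle v_t\cdot\nabla\varphi,f\rangle+\langle\tilde v_t[f]\cdot\nabla\varphi,\mu_t^0\rangle,\\
 \langle\varphi,B_t(\mu)a\rangle&=\int\langle\nabla\varphi(x)\cdot G(t,x,\mu),a\rangle_H\,\mu(dx).
\end{align*}
The limit of the fluctuation field $\eta^\eps=\eps^{-1/2}(\mu^\eps-\mu^0)$ is described by the linear SPDE
\begin{equation}\label{eq:lin}
 d\eta_t=\cA_t\eta_t\,dt+B_t(\mu_t^0)\,dW_t,\qquad\eta_0=\varrho .
\end{equation}
This equation, and \eqref{eq:det} below, are tested against $\varphi\in\Cf_c^\infty(\R^d)$.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{ass:lip} and \ref{ass:clt} hold, and let $\varrho\in H^{-J}$. Then \eqref{eq:lin} has a unique continuous adapted solution $\eta$ in $H^{-J}$. It is Gaussian, and for all $\eps\in(0,1]$,
\begin{align*}
 \e\sup_{t\le T}\|\eta_t^\eps-\eta_t\|_{-J}^2\le{}&C\|\eta_0^\eps-\varrho\|_{-J}^2+C\eps\,\mom_2(\mu_0^\eps)^2\\
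 &+C\big(1+\|\varrho\|_{-J}^2\big)\big(\eps+\W_2^2(\mu_0^\eps,\mu_0^0)\big).
\end{align*}
\end{theorem}

Since $\mom_2^2\le\mom_4$, this contains \cite[Theorem 3.7]{GGK}, where the constant also depends on $\varrho$. The proof rests on a deterministic lemma.

\begin{lemma}\label{lem:det}
Let $f_0\in H^{-J}$, $r\in L_1([0,T];H^{-J})$, and $N\in\Cf([0,T];H^{-J+1})$ with $N_0=0$. The equation
\begin{equation}\label{eq:det}
 f_t=f_0+N_t+\int_0^t(\cA_sf_s+r_s)\,ds
\end{equation}
has a unique solution $f\in\Cf([0,T];H^{-J})$, and
\[
 \|f_t\|_{-J}\le C\Big(\|f_0\|_{-J}+\sup_{s\le t}\|N_s\|_{-J+1}+\int_0^t\|r_s\|_{-J}\,ds\Big).
\]
\end{lemma}

\begin{proof}
The operators $\cA_t:H^{-J+1}\to H^{-J}$ are uniformly bounded. Replacing $f$ by $f-N$ and $r$ by $r+\cA N$, we may assume $N=0$. The second term in the definition of $\cA_t$ is uniformly bounded on $H^{-J}$, so it can be added afterwards by Picard iteration and Gronwall's lemma. It remains to treat the case $\cA_tf=-\nabla\cdot(v_tf)$.

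Let $\Lambda_{s,t}$ be the flow of $v$. The derivatives of orders $1,\dots,J$ of $\Lambda_{s,t}$ and of its inverse are uniformly bounded. Hence $\varphi\mapsto\varphi\circ\Lambda_{s,t}$ is uniformly bounded on $H^J$, and its adjoint $U_{s,t}$ is uniformly bounded on $H^{-J}$. The family $U_{s,t}$ is strongly continuous, as one sees on the dense subspace $\Cf_c$. Since
\[
 \varphi\circ\Lambda_{s,t}=\varphi+\int_s^t(v_{s'}\cdot\nabla\varphi)\circ\Lambda_{s,s'}\,ds',
\]
the function $f_t=U_{0,t}f_0+\int_0^tU_{s,t}r_s\,ds$ is a solution. It satisfies the stated bound.

For uniqueness, let $f$ be a solution with $f_0=0$ and $r=0$. Fix $t$ and $\varphi\in\Cf_c^\infty$, and put $\psi_s=\varphi\circ\Lambda_{s,t}$, so that $\partial_s\psi_s=-v_s\cdot\nabla\psi_s$. Let $j_\delta$ be a standard mollifier. The function $j_\delta*\psi_s$ is Lipschitz in $s$ with values in $H^{J+1}$, and $f_s$ is Lipschitz with values in $H^{-J-1}$. The product rule gives
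\[
 \langle j_\delta*\varphi,f_t\rangle=\int_0^t\langle Q_{s,\delta}\psi_s,f_s\rangle\,ds,\qquad
 Q_{s,\delta}\psi=v_s\cdot\nabla(j_\delta*\psi)-j_\delta*(v_s\cdot\nabla\psi).
\]
After an integration by parts,
\[
 Q_{s,\delta}\psi(x)=\int(v_s(x)-v_s(y))\cdot\nabla j_\delta(x-y)\,\psi(y)\,dy+j_\delta*(\psi\,\nabla\cdot v_s)(x).
\]
Thus $Q_{s,\delta}$ is bounded on $L_2$, uniformly in $s$ and $\delta$. For $|\alpha|\le J$, Leibniz' rule shows that $D^\alpha Q_{s,\delta}\psi-Q_{s,\delta}D^\alpha\psi$ contains at most $J$ derivatives of $v_s$ and of $\psi$. So $Q_{s,\delta}$ is also uniformly bounded on $H^J$. As $\delta\to0$, we have $Q_{s,\delta}\psi_s\to0$ in $L_2$, and hence weakly in $H^J$. Dominated convergence gives $\langle\varphi,f_t\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The functional $\varphi\mapsto\nabla\varphi(x)$ is a bounded Lipschitz function of $x$ with values in $(H^{-J+1})^d$. Let $\|\cdot\|_{\mathrm{HS}}$ be the Hilbert--Schmidt norm of operators from $H$ to $H^{-J+1}$, and let $\gamma$ be an optimal coupling of $\mu$ and $\mu_t^0$. Then $\|B_t(\mu_t^0)\|_{\mathrm{HS}}\le C$, and by the Cauchy--Schwarz inequality
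\begin{equation}\label{eq:B}
\begin{split}
 \|B_t(\mu)-B_t(\mu^0_t)\|_{\mathrm{HS}}
 &\le C\int\big(\|G(t,x,\mu)-G(t,y,\mu_t^0)\|+|x-y|\,\|G(t,y,\mu_t^0)\|\big)\,d\gamma\\
 &\le C\,\W_2(\mu,\mu_t^0).
\end{split}
\end{equation}
Apply Lemma \ref{lem:det} pathwise, with $N=\int_0^\cdot B_s(\mu_s^0)dW_s$ and $r=0$. This gives existence and uniqueness for \eqref{eq:lin}. The restriction of $\eta$ to $[0,t]$ is a continuous affine function of that of $N$, so $\eta$ is adapted and Gaussian. By the BDG inequality,
\begin{equation}\label{eq:eta4}
 \Big(\e\sup_{t\le T}\|\eta_t\|_{-J}^4\Big)^{1/2}\le C\big(1+\|\varrho\|_{-J}^2\big).
\end{equation}

Next, $V(t,\cdot,\mu_t^\eps)=v_t+\sqrt\eps\,\tilde v_t[\eta_t^\eps]$. Subtracting the equations, we find that $\zeta=\eta^\eps-\eta$ is a continuous process in $H^{-J}$ which solves \eqref{eq:det} with
\begin{align*}
 N_t&=\int_0^t\big(B_s(\mu_s^\eps)-B_s(\mu_s^0)\big)\,dW_s,\\
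 \langle\varphi,r_t\rangle&=\langle\tilde v_t[\eta_t^\eps]\cdot\nabla\varphi,\mu_t^\eps-\mu_t^0\rangle+\frac{\sqrt\eps}2\langle D^2\varphi:A(t,\cdot,\mu_t^\eps),\mu_t^\eps\rangle .
\end{align*}
Put $w_t=\W_2(\mu_t^\eps,\mu_t^0)$. The supremum norm and the Lipschitz constant of $\tilde v_t[\eta_t^\eps]\cdot\nabla\varphi$ are at most $C\|\eta_t^\eps\|_{-J}\|\varphi\|_J$. Therefore
\begin{align*}
 \|r_t\|_{-J}&\le C\|\eta_t^\eps\|_{-J}\,(1\wedge w_t)+C\sqrt\eps\,(1+\mom_2(\mu_t^\eps))\\
 &\le C\|\zeta_t\|_{-J}+C\|\eta_t\|_{-J}\,w_t+C\sqrt\eps\,(1+\mom_2(\mu_t^\eps)).
\end{align*}
Lemma \ref{lem:det} and Gronwall's lemma give the pathwise bound
\[
 \sup_{t\le T}\|\zeta_t\|_{-J}\le C\|\zeta_0\|_{-J}+C\sup_{t\le T}\Big(\|N_t\|_{-J+1}+\|\eta_t\|_{-J}\,w_t+\sqrt\eps\,(1+\mom_2(\mu_t^\eps))\Big).
\]
We square this and take expectations. By Theorem \ref{thm:lln} with $p=4$,
\[
 \Big(\e\sup_{t\le T}w_t^4\Big)^{1/2}\le C\big(\eps+\W_2^2(\mu_0^\eps,\mu_0^0)\big).
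\]
With the BDG inequality and \eqref{eq:B}, this controls the term containing $N$. With the Cauchy--Schwarz inequality and \eqref{eq:eta4}, it controls the term containing $\eta$. Finally, $\e\sup_{t\le T}\mom_2(\mu_t^\eps)^2\le C(1+\mom_2(\mu_0^\eps)^2)$ by \eqref{eq:moments} with $p=4$. Adding these bounds proves the theorem.
\end{proof}

\end{document}
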